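\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The exact threshold, and the behavior at the threshold, for the
global in time solvability of a superlinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of $\partial_tu=\Delta u+f(u)$ in $\R^N$ whose
initial data decay like $F^{-1}(|x|^2/\gamma)$, where
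$F(s)=\int_s^\infty d\eta/f(\eta)$. For convex $f$ with
$q=\lim_{s\to+0}f'(s)F(s)<1+N/2$, Fujishima and Ioku proved global existence for
small $\gamma$ and left the threshold constant open.
We first characterize all nondecreasing $f$ for which their conclusion holds,
assuming neither convexity nor the existence of $q$.
When $q$ exists we determine the threshold $\gamma^*$, which depends only on $N$
and $q$. We then treat the endpoint $\gamma=\gamma^*$. Below the
Joseph--Lundgren exponent it is governed by the oscillation of a linear equation
$y''+P(\tau)y=0$. From that exponent on it is governed by the size of
$F\,(f'F-q)$. For $f(u)=u^p$ the oscillation criterion gives the sharp
logarithmic correction to Naito's threshold.
\end{abstract}

\noindent{\bf Keywords}: nonlinear heat equation, forward self-similar solutions,
global existence, blow-up, oscillation criterion

\noindent{\bf MSC}: Primary 35K91; Secondary 35B44, 35C06, 34C10

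\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:P}
\begin{cases}
\partial_tu=\Delta u+f(u), & x\in\R^N,\ t>0,\\
u(x,0)=u_0(x)\ge0, & x\in\R^N,
\end{cases}
\end{equation}
with $N\ge1$ and $u_0\in L^\infty(\R^N)$. Our standing assumptions are
$f\in C^1([0,\infty))$, $f(0)=0$ and
\begin{equation}\label{eq:f}
f(s)>0,\qquad f'(s)\ge0,\qquad F(s):=\int_s^\infty\frac{d\eta}{f(\eta)}<\infty
\qquad\text{for } s>0.
\end{equation}
Then $F$ is a decreasing bijection of $(0,\infty)$, and we put $F(0)=\infty$.
The solution of \eqref{eq:P} is the maximal classical solution that is bounded on
compact time intervals. Either it is global or it blows up in finite time.

For $f(u)=u^p$, positive global solutions exist exactly when $p>1+2/N$
(see \cite{Fujita,QS}). Lee and Ni \cite{LN} showed that the critical decay rate
of $u_0$ is $|x|^{-2/(p-1)}$. Naito \cite{N2} identified the optimal coefficient
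of this rate in terms of forward self-similar solutions. For the structure of
these solutions and for convergence to them, see \cite{HW,N0,N1,N3,SW}.
The case $f(u)=e^u$ is treated in \cite{F2,J}. Recently Takahashi \cite{T} found
a norm that separates global existence from blow-up for $u^p$ up to constants,
and Hisa \cite{H} computed the exact coefficient for local solvability at
$p=1+2/N$. All these equations are scale invariant.

For general $f$, Fujishima \cite{F} introduced a quasi scaling based on $F$, and
Fujishima and Ioku \cite{FI1,FI2,FI} used it to transplant solutions of the scale
invariant equations. Suppose that $f',f''>0$, that the limit
\begin{equation}\label{eq:q}
q:=\lim_{s\to+0}f'(s)F(s)
\end{equation}
exists, and that $q<1+N/2$. The main theorem of \cite{FI} states that the solution
with
\begin{equation}\label{eq:FI}
u_0(x)=F^{-1}\bigl[\gamma^{-1}(|x|^2+1)\bigr]
\end{equation}
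is global for small $\gamma>0$. It is also shown there that $u$ blows up if
$\liminf_{|x|\to\infty}|x|^2/F(u_0)$ is large, provided that $f'F\ge1$ near $0$
when $q=1$. The threshold constant is left open in \cite[Remark~1.1]{FI}.

This paper addresses three questions: for which $f$ the theorem of \cite{FI}
holds, what the threshold is, and what happens at the threshold.
The first has the following answer.

\begin{Theorem}\label{T1}
Assume \eqref{eq:f}. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] The solution with initial function \eqref{eq:FI} is global for all
small $\gamma>0$.
\item[\rm(b)] There is a global solution with
$\liminf_{|x|\to\infty}|x|^2/F(u_0(x))>0$.
\item[\rm(c)] There are $\theta<1+N/2$ and $C>0$ such that
$f(s)F(s)^\theta\le Cf(s')F(s')^\theta$ for $0<s'\le s\le1$.
\end{enumerate}
Moreover, for every $f$ satisfying \eqref{eq:f}, the solution blows up if
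$\liminf_{|x|\to\infty}|x|^2/F(u_0(x))>2N$.
\end{Theorem}

Condition (c) says that the averages of $f'F$ over long intervals of the variable
$\log F$ stay below a constant less than $1+N/2$. It does not require $f'F$ to
converge or to be bounded.

Assume now that the limit \eqref{eq:q} exists. Then $q\ge1$, and (c) is equivalent
to $q<1+N/2$. A \emph{profile with constant} $\gamma>0$ is a positive function
$V\in C^2([0,\infty))$ such that
\begin{equation}\label{eq:V}
\cE[V]:=V''+\Bigl(\frac{N-1}r+\frac r2\Bigr)V'-V-1-q\frac{(V')^2}{V}=0,
\qquad V'(0)=0,\qquad \lim_{r\to\infty}\frac{r^2}{V(r)}=\gamma.
\end{equation}
The differential equation says that $F^{-1}(V(|y|))$ is a quasi forward
self-similar solution in the sense of \cite{FI}. Put
\[
\gamma^*=\gamma^*(N,q):=\sup\{\gamma:\text{a profile with constant $\gamma$ exists}\},
\qquad q_{JL}:=\frac{N-2\sqrt{N-1}}4 .
\]
We show in Section~\ref{S2} that $0<\gamma^*\le2N$, that $\gamma^*=2N-4q$ if
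$q\le q_{JL}$, and that for $\gamma<\gamma^*$ there is a largest profile
$V_\gamma$ with constant $\gamma$. For $q=p/(p-1)$, the condition $q\le q_{JL}$
means that $p$ is at least the Joseph--Lundgren exponent $p_{JL}$. For $q=1$ it
means $N\ge10$.

Let $\Lambda\in C^2(\R^N)$ be nonnegative with $\Delta\Lambda$ bounded above.
We call $\Lambda$ \emph{admissible} if the solution with
$u_0=F^{-1}[\Lambda+T]$ is global for all large constants $T$.
If $\Lambda$ is not admissible, then \emph{every} solution with
$F(u_0)\le\Lambda+C$ outside some ball blows up (Lemma~\ref{L:tail}).

\begin{Theorem}\label{T2}
Assume \eqref{eq:f} and \eqref{eq:q} with $q<1+N/2$.
\begin{enumerate}
\item[\rm(i)] If $0<\gamma<\gamma^*$, then $|x|^2/\gamma$ is admissible. For large
$T$, the solution with $u_0=F^{-1}[|x|^2/\gamma+T]$ satisfies
\[
\lim_{t\to\infty}\ \sup_{x\in\R^N}
\left|\frac{F(u(x,t))}{t\,V_\gamma(|x|/\sqrt t)}-1\right|=0 .
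\]
\item[\rm(ii)] If $\liminf_{|x|\to\infty}|x|^2/F(u_0(x))>\gamma^*$, then the
solution blows up in finite time.
\end{enumerate}
\end{Theorem}

No additional hypothesis is needed for $q=1$. At $\gamma=\gamma^*$ the number $q$
no longer determines the outcome. Define $\delta$ by
\[
\delta(\log F(s))=f'(s)F(s)-q .
\]
We also allow a logarithmic correction of the initial function. For $b\in\R$ put
\begin{equation}\label{eq:chi}
\chi(s):=s\exp\Bigl(-\frac b{\log^2(e+s)}\Bigr),\qquad
\Lambda_b(x):=\chi\bigl(|x|^2/\gamma^*\bigr).
\end{equation}
Thus $\Lambda_0=|x|^2/\gamma^*$, and larger $b$ means larger initial data.

\begin{Theorem}\label{T3}
Assume \eqref{eq:f} and \eqref{eq:q} with $q_{JL}<q<1+N/2$. Let $A,B>0$ be the
constants in \eqref{eq:AB}, which depend only on $N$ and $q$, and put
\[
P(\tau):=A\,\delta(\tau)+Bb\,\tau^{-2}.
\]
\begin{enumerate}
\item[\rm(i)] If $\tau^2P(\tau)\le1/4$ for large $\tau$, then $\Lambda_b$ is
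admissible. If $\liminf_{\tau\to\infty}\tau^2P(\tau)>1/4$, then it is not.
\item[\rm(ii)] Suppose that $\tau^2\delta(\tau)$ is monotone for large $\tau$.
Then $\Lambda_b$ is admissible if and only if the equation $y''+P(\tau)y=0$ is
nonoscillatory, that is, has a solution which is positive for large $\tau$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T4}
Assume \eqref{eq:f} and \eqref{eq:q} with $q\le q_{JL}$, so that
$\gamma^*=2N-4q$. If $F(s)\bigl(f'(s)F(s)-q\bigr)$ is bounded above as $s\to+0$,
then $|x|^2/\gamma^*$ is admissible. If it tends to $+\infty$, then
$|x|^2/\gamma^*$ is not admissible.
\end{Theorem}

\begin{Remark}\label{R1}
(i) Suppose that $f$ is a logarithmico-exponential function near $0$. Then the
germs of $f$, $F$ and $\log F$ lie in a Hardy field (see \cite{R}). Hence $f'F$,
$(\log F)^2(f'F-q)$ and $F(f'F-q)$ are monotone near $0$. For such $f$ the four
theorems give a necessary and sufficient condition for the admissibility of
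$|x|^2/\gamma$, for every $\gamma>0$ and every $N$.

(ii) Theorem~\ref{T3} appears to be new even for $f(u)=u^p$ with
$1+2/N<p<p_{JL}$. In this case $\delta=0$, and $\Lambda_b$ is admissible if and
only if $b\le1/(4B)$. So the tail of a global solution can exceed Naito's
threshold by a relative amount of order $(\log|x|)^{-2}$, and we obtain the best
coefficient. The effect of slowly varying corrections to a critical tail is
raised as a question, for a porous medium equation, in \cite{BM}.

(iii) We do not compute the threshold when the limit \eqref{eq:q} fails to exist.
At $\gamma=\gamma^*$, we do not cover corrections $\delta$ that oscillate between
the alternatives of Theorems~\ref{T3} and \ref{T4}.
\end{Remark}

As applications we find the exact constants for the two examples of \cite{FI},
namely $f(u)=e^{-1/u}$ and $f(u)=u^p[\log(e+1/u)]^{-\nu}$ with $\nu>0$.
The endpoint leads to blow-up for the first and is admissible for the second.

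Section~\ref{S2} collects comparison arguments and the properties of profiles.
Theorems~\ref{T1} and \ref{T2} are proved in Section~\ref{S3}.
In Section~\ref{S4} we prove Theorem~\ref{T3}, using barriers in which the
amplitude of a neutral mode follows the Riccati equation $a'=a^2+P$.
Section~\ref{S5} contains the proof of Theorem~\ref{T4}, and Section~\ref{S6} the
applications.

\section{Preliminaries}\label{S2}

Following \cite{F,FI1}, we work with $w=F(u)$. Put
\[
\Phi:=F^{-1},\qquad h:=f\circ\Phi=-\Phi',\qquad
Q(s):=sf'(\Phi(s))=-\frac{sh'(s)}{h(s)}\ge0 .
\]
Then $h$ is nonincreasing and $\Phi$ is convex. Under \eqref{eq:q} we have
$Q(s)=q+\delta(\log s)\to q$ as $s\to\infty$, and $q\ge1$ because $h$ is
integrable at infinity. For $u=\Phi(w)$,
\begin{equation}\label{eq:w}
\partial_tu-\Delta u-f(u)=-h(w)\cP[w],\qquad
\cP[w]:=\partial_tw-\Delta w+Q(w)\frac{|\nabla w|^2}{w}+1 .
\end{equation}
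Let $w$ be bounded away from zero on finite time intervals. If $\cP[w]\le0$ for
all $t>0$ and $w(\cdot,0)\le F(u_0)$, then the comparison principle shows that $u$
is global and $F(u)\ge w$. The reverse inequalities give $F(u)\le w$.

\begin{Lemma}\label{L:tail}
Let $\Lambda\in C^2(\R^N)$, $\Lambda\ge0$ and $\Delta\Lambda\le K$ with $K>0$.
\begin{enumerate}
\item[\rm(i)] If the solution with $u_0=\Phi(\Lambda+T)$, $T>0$, is global, then
$K\ge1$ and $F(u)\le\Lambda+T+(K-1)t$.
\item[\rm(ii)] If some global solution satisfies $F(u_0)\le\Lambda+C$ outside a
ball, then $\Lambda$ is admissible.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The function $w=\Lambda+T+(K-1)t$ satisfies $\cP[w]\ge0$ as long as
$\inf_xw>0$. If $K<1$, then $\Phi(w)$ becomes unbounded in finite time.

(ii) We may assume $C>0$. Choose a continuous $\tilde u_0$ with
$0\le\tilde u_0\le u_0$ and $\tilde u_0=\Phi(\Lambda+C)$ for $|x|\ge R$. The
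function $\Phi(\Lambda+T+Kt)$ is a bounded subsolution of the heat equation. For
large $T$ it lies below $e^{t\Delta}\tilde u_0$ on the parabolic boundary of
$\{|x|>R\}\times(0,1]$ and on $\{|x|\le R\}\times\{1\}$. Hence
$u(\cdot,1)\ge e^\Delta\tilde u_0\ge\Phi(\Lambda+T+K)$ in $\R^N$.
\end{proof}

\begin{Lemma}\label{L:cyl}
Let $u$ be a positive global solution. If $F(u)\le M$ for $|x|\le R$ and
$t_0\le t\le t_0+R^2$, then $R^2<(2N+1)M$.
\end{Lemma}

\begin{proof}
By \eqref{eq:w}, $w=F(u)$ satisfies $\partial_tw-\Delta w\le-1$. Hence
$0<w\le M+(|x|^2-t+t_0)/(2N+1)$ in the cylinder. Evaluate this at $(0,t_0+R^2)$.
\end{proof}

In the rest of this section $q$ is any number with $1\le q<1+N/2$. We write
$\cP_q$ for the operator $\cP$ with $Q$ replaced by the constant $q$. With
$r=|x|/\sqrt t$ and $\tau=\log t$,
\begin{equation}\label{eq:sim}
\cP_q[\,tZ(r,\tau)\,]=\partial_\tau Z-\cE[Z].
\end{equation}
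The map $Z\mapsto\cE[Z]+1$ is concave and positively homogeneous of degree one.
Put
\[
\Psi(s)=\Psi_q(s):=\int_s^1\sigma^{-q}\,d\sigma,\qquad g(\Psi(s)):=s^{-q}.
\]
The function $\Psi$ is convex and decreasing, $\Psi(s)\ge1-s$, and
$\Psi(0)=\infty$. Also $g'(\Psi(s))=q/s$, so $g$ is convex. For $v=\Psi(w)$,
\begin{equation}\label{eq:v}
\partial_tv-\Delta v-g(v)=-w^{-q}\cP_q[w].
\end{equation}
Up to an affine change of variable, $g$ is a power or the exponential. Much of
the next two propositions is therefore known \cite{F2,HW,J,N0,N1,SW}. We give
proofs, since we need precise asymptotics and stability with respect to $q$,
including at $q=1$. The regularization used for (iii) below is in the spirit of
\cite{BCMR}.

\begin{Proposition}\label{P:prof}
There are nondecreasing functions $V_\gamma:[0,\infty)\to[0,\infty)$, $\gamma>0$,
with the following properties.
\begin{enumerate}
\item[\rm(i)] $V_\gamma(r)$ is nonincreasing and left continuous in $\gamma$.
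\item[\rm(ii)] If $V_\gamma(0)>0$, then $V_\gamma$ is a profile and
\begin{equation}\label{eq:asy}
V_\gamma(r)=r^2/\gamma+O(1),\qquad V_\gamma'(r)=2r/\gamma+O(1/r)
\qquad\text{as } r\to\infty .
\end{equation}
\item[\rm(iii)] Let $0<q_n\to q$. Let $w_n$ be positive and continuous on
$\R^N\times[0,\infty)$ and of class $C^{2,1}$ for $t>0$, with
\[
\cP_{q_n}[w_n]\le0,\qquad w_n\le C(1+|x|^2+t),\qquad
\limsup_{n\to\infty}w_n(x,0)\le|x|^2/\gamma .
\]
Then $\gamma\le\gamma^*$, and $\limsup_nw_n(x_n,1)\le V_\gamma(|x|)$ whenever
$x_n\to x$.
\item[\rm(iv)] We have $0<\gamma^*\le2N$. For $\gamma<\gamma^*$, the function
$V_\gamma$ is the largest profile with constant $\gamma$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For measurable $w\ge0$ define $\mathcal Tw\ge0$ by
\[
\Psi(\mathcal Tw(t))=e^{t\Delta}\Psi(|\cdot|^2/\gamma)
+\int_0^te^{(t-s)\Delta}w(s)^{-q}\,ds ,
\]
where the value $+\infty$ is allowed. The first term is finite since $2(q-1)<N$.
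The map $\mathcal T$ is order preserving. Starting from $w\equiv\infty$, its
iterates decrease to a function $w_\gamma$. By monotone convergence
$w_\gamma=\mathcal Tw_\gamma$, and by induction
\begin{equation}\label{eq:max}
w\le\mathcal Tw\quad\Longrightarrow\quad\mathcal Tw\le w_\gamma .
\end{equation}
The iterates are radially nondecreasing. Since
$\Psi(\lambda s)=\lambda^{1-q}\Psi(s)+\Psi(\lambda)$, they are also self-similar.
Thus $w_\gamma=tV_\gamma(|x|/\sqrt t)$. Jensen's inequality gives
$V_\gamma\le(r^2+2N)/\gamma$.

(i) Monotonicity in $\gamma$ is clear. By monotone convergence,
$\lim_{\gamma'\uparrow\gamma}w_{\gamma'}$ is a fixed point of $\mathcal T$. It
therefore equals $w_\gamma$ by \eqref{eq:max}.

(ii) Here $w_\gamma^{-q}\le Ct^{-q}$. By parabolic regularity and \eqref{eq:v},
$V=V_\gamma$ is smooth and $\cE[V]=0$. The function $k=rV'/V\ge0$ satisfies
\[
k'=r\Bigl(1+\frac1V-\frac k2\Bigr)+\frac{(q-1)k^2-(N-2)k}{r}.
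\]
For large $r$ it cannot cross the level $3+2/V(0)$ upward. It cannot stay above
this level either, because $V=O(r^2)$. So $k$ is bounded, and then so are
$(V')^2/V$ and $V'/r$. The equation now gives $J'=-rJ/2+O(r)$ for $J=rV'/2-V$.
Hence $J$ is bounded. Since $(V/r^2)'=2J/r^3$, we obtain $V=lr^2+O(1)$ and
$V'=2lr+O(1/r)$ with $0\le l\le1/\gamma$. The fixed point equation yields
\[
\lim_{t\to+0}\bigl[e^{(1-t)\Delta}\Psi(w_\gamma(t))\bigr](0)
=\bigl[e^\Delta\Psi(|\cdot|^2/\gamma)\bigr](0).
\]
As $w_\gamma(x,t)\to l|x|^2$, Fatou's lemma gives $l\ge1/\gamma$.

(iii) The function $v_n=\Psi_{q_n}(w_n)$ satisfies
$\partial_tv_n-\Delta v_n\ge w_n^{-q_n}$ and $v_n\ge1-w_n$. It becomes nonnegative
after we add a caloric polynomial, and therefore
\[
v_n(t)\ge e^{t\Delta}v_n(0)+\int_0^te^{(t-s)\Delta}w_n(s)^{-q_n}\,ds .
\]
Let $\bar w=\limsup_nw_n$. Fatou's lemma gives
$\limsup_nw_n(x_n,t)\le\mathcal T\bar w(x,t)$ whenever $x_n\to x$. In particular
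$\bar w\le\mathcal T\bar w$, and \eqref{eq:max} proves the second assertion. Next,
for $\eps>0$,
\[
\cP_{q_n}[(1+\eps)w_n+\eps t]\le(1+\eps)\cP_{q_n}[w_n]\le0 .
\]
Applying the second assertion to these functions, we get
$V_{\gamma/(1+\eps)}\ge\eps$. By (ii), $\gamma/(1+\eps)\le\gamma^*$.

(iv) Take $k\in(q,1+N/2)$ and $z=(e^{t\Delta}|\cdot|^{-2(k-1)})^{-1/(k-1)}$. Then
$z$ is comparable to $t+|x|^2$, and
$\partial_tz-\Delta z+k|\nabla z|^2/z=0$. For large $\lambda$ we have
$\lambda z-t\ge(q/k)\lambda z$, whence $\cP_q[\lambda z-t]\le0$. Shifting time by
$1/n$ and using (iii), we find $\gamma^*>0$.

If $V$ is a profile with constant $\gamma$, the same shift of $tV(|x|/\sqrt t)$
gives $V\le V_\gamma$. With (i) and (ii), this proves the last assertion.
Finally, for $\gamma<\gamma^*$ we have
$\partial_tw_\gamma-\Delta w_\gamma\le-1$. By \eqref{eq:asy} and the maximum
principle, $0<w_\gamma(0,1)\le2N/\gamma-1$. So $\gamma^*\le2N$.
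\end{proof}

The linearization of $\cE$ at a profile $V$ is
\begin{equation}\label{eq:L}
\cL\psi=\frac{(\omega\psi')'}{\omega}+\Bigl(q\frac{(V')^2}{V^2}-1\Bigr)\psi,
\qquad \omega:=r^{N-1}e^{r^2/4}V^{-2q}.
\end{equation}

\begin{Proposition}\label{P:JL}
{\rm(i)} If $q\le q_{JL}$, then $\gamma^*=2N-4q$, and there is $\mu$ such that
\begin{equation}\label{eq:mu}
\mu(N-2-\mu)=q(2N-4q),\qquad 2q<\mu\le(N-2)/2 .
\end{equation}
{\rm(ii)} If $q>q_{JL}$, then $V=V_{\gamma^*}$ is a profile, and the solution of
$\cL\phi=0$, $\phi(0)=1$, $\phi'(0)=0$ is positive.
\end{Proposition}

\begin{proof}
We use the identity
\begin{equation}\label{eq:disc}
(N-2)^2-4q(2N-4q)=(4q-N)^2-4(N-1).
\end{equation}

(i) Here $N\ge10$, $2q<(N-2)/2$, and \eqref{eq:disc} is nonnegative. Since
$2q(N-2-2q)<q(2N-4q)$, a number $\mu$ as in \eqref{eq:mu} exists. Put
$\gamma_s=2N-4q$. We have $\cP_q[1/n+|x|^2/\gamma_s]\le0$, so
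$\gamma_s\le\gamma^*$.

Let $V$ be any profile and put $y=r^\mu[\Psi(r^2/\gamma_s)-\Psi(V)]$. From
$\cE[r^2/\gamma_s]=0$ and the convexity of $g$ we obtain
\[
y''+\Bigl(\frac{N-1-2\mu}r+\frac r2\Bigr)y'+\Bigl(q-1-\frac\mu2\Bigr)y\ge0 .
\]
Thus $y$ has no positive local maximum. Since $y(+0)=0$ and $y>0$ near $0$, it is
positive everywhere. Hence $V>r^2/\gamma_s$, and $\gamma^*\le\gamma_s$.

(ii) Suppose that $V_\gamma(0)>0$. By Proposition~\ref{P:prof} and smooth
dependence on initial values, the nonnegative quotients
$(V_{\gamma'}-V_\gamma)/(V_{\gamma'}(0)-V_\gamma(0))$ converge, as
$\gamma'\uparrow\gamma$, to the solution $\phi_\gamma$ of the linearized equation
with $\phi_\gamma(0)=1$, $\phi_\gamma'(0)=0$. So $\phi_\gamma\ge0$, and then
$\phi_\gamma>0$ by uniqueness. It remains to show that $V_{\gamma^*}(0)>0$.

Otherwise $a:=V_\gamma(0)\to0$ as $\gamma\uparrow\gamma^*$. Then
$V_\gamma(\sqrt a\,r)/a$ converges to the solution of
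\[
Z''+\frac{N-1}rZ'=1+q\frac{(Z')^2}Z,\qquad Z(0)=1,\quad Z'(0)=0,
\]
locally on its interval of existence. Likewise $\phi_\gamma(\sqrt a\,r)$ converges
to $Z-rZ'/2$, which solves the linearization of this equation. Hence
$Z-rZ'/2$ is nonnegative, and so positive. Thus $Z$ is global and $Z/r^2$
decreases to a limit $l$. We have $l>0$ because $Z\ge r^2/(2N)$. In the identity
\[
r^{N-1}Z^{-q}Z'=\int_0^rs^{N-1}Z^{-q}\,ds
\]
the left side is $O(r^{N-2q})$, which forces $2q<N$. The identity then gives
$Z'\sim r/(N-2q)$, so $l=1/(2N-4q)$.

The positive function $y=r^{(N-2)/2}Z^{-q}(Z-rZ'/2)$ satisfies
\[
\frac{d^2y}{d\sigma^2}=\Bigl(\frac{(N-2)^2}4-\frac{qr^2}{Z}\Bigr)y,
\qquad\sigma=\log r .
\]
The coefficient decreases to one quarter of \eqref{eq:disc}. Since $y>0$, this
limit is nonnegative, that is, $|4q-N|\ge2\sqrt{N-1}$. It follows that $y$ is
convex in $\sigma$. It vanishes at $\sigma=-\infty$, so it is nondecreasing. But
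$y\le Cr^{(N+2)/2-2q}$, and hence $4q\le N+2$. As $N\ge3$, we conclude that
$4q\le N-2\sqrt{N-1}$, contrary to $q>q_{JL}$.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}\label{S3}

\begin{proof}[Proof of Theorem~\ref{T1}]
The last assertion follows from Lemma~\ref{L:tail} with $\Lambda=|x|^2/\gamma$ and
$K=2N/\gamma$. Clearly (a) implies (b). Condition (c) is equivalent to
\begin{equation}\label{eq:H}
s^\theta h(s)\le CS^\theta h(S)\qquad\text{for } 1\le s\le S,
\end{equation}
and it suffices to check this for large $s$. We shall use the following consequence
of Fubini's theorem. If a random variable $Y$ has a positive lower bound, then
\begin{equation}\label{eq:EY}
\mathbb E\,\Phi(Y)-\Phi(S)=\int_0^Sh(s)\,\mathbb P(Y<s)\,ds
-\int_S^\infty h(s)\,\mathbb P(Y>s)\,ds .
\end{equation}

(b)$\Rightarrow$(c). By Lemma~\ref{L:tail}, the solution with
$u_0=\Phi(|x|^2/\gamma+T)$ is global for some $\gamma,T>0$. Let $S\ge2T$. By
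Lemma~\ref{L:cyl} there is a point with $|x|^2\le(2N+1)S$ and
$S\le t\le(2N+2)S$ at which
\[
\Phi(S)>u(x,t)\ge(e^{t\Delta}u_0)(x)=\mathbb E\,\Phi(Y).
\]
Here $Y=T+|X|^2/\gamma$, and $X$ is Gaussian with mean $x$ and covariance $2tI$.
We have $\mathbb EY\le CS$, and $\mathbb P(Y<s)\ge c(s/S)^{N/2}$ for
$2T\le s\le S$. The constants do not depend on $S$. The last integral in
\eqref{eq:EY} is at most $h(S)\mathbb EY$, so
\[
I(S):=\int_{2T}^Ss^{N/2}h(s)\,ds\le CS^{1+N/2}h(S)=CSI'(S).
\]
Thus $S^{-1/C}I(S)$ is nondecreasing. Since $h$ is nonincreasing, we also have
$I(S)\ge cS^{1+N/2}h(S)$ for $S\ge4T$. This proves \eqref{eq:H} with
$\theta=1+N/2-1/C$.

(c)$\Rightarrow$(a). Fix $k$ with $\max\{\theta,1\}<k<1+N/2$. We replace $\Phi$ by
the average
\[
\Theta(s):=(k-1)\int_0^1\Phi(1+s\eta)\,\eta^{k-2}\,d\eta\ \ge\ \Phi(1+s).
\]
Since $-s^k\Theta'(s)=(k-1)\int_0^s\sigma^{k-1}h(1+\sigma)\,d\sigma$, we have
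\begin{equation}\label{eq:Theta}
\Theta''+\frac ks\Theta'\le0,\qquad -\Theta'(s)\ge\frac{k-1}k\,h(1+s).
\end{equation}
Moreover $\Theta(s)=\mathbb E\,\Phi(Y)$, where $Y\ge1$ and
$\mathbb P(Y\le\sigma)\le(\sigma/s)^{k-1}$. Let $0<\eps<1/2$ and $S=\eps s\ge1$. By
\eqref{eq:H} and \eqref{eq:EY},
\[
\Theta(s)-\Phi(S)\le C\eps^{k-1}Sh(S)-\bigl(1-(2\eps)^{k-1}\bigr)Sh(2S).
\]
Since $h(2S)\ge ch(S)$, we can fix $\eps$ so that the right side is negative. By
\eqref{eq:H} and \eqref{eq:Theta} there is then $K>0$ such that
\[
f(\Theta(s))\le h(\eps s)\le Ch(1+s)\le-K\Theta'(s)\qquad\text{for } s\ge1/\eps .
\]
Let $V$ be a profile for the exponent $k$ in place of $q$. Put
$z=K(t+t_0)V(|x|/\sqrt{t+t_0})$, with $t_0$ so large that $z\ge1/\eps$. The bounded
function $\bar u=\Theta(z)$ satisfies
\[
\partial_t\bar u-\Delta\bar u\ge
\Theta'(z)\Bigl(\partial_tz-\Delta z+k\frac{|\nabla z|^2}z\Bigr)
=-K\Theta'(z)\ge f(\bar u).
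\]
Also $\bar u(x,0)\ge\Phi(C(1+|x|^2))$. This proves (a).
\end{proof}

From now on we assume \eqref{eq:q} with $q<1+N/2$.

\begin{Proposition}\label{P:down}
Let $\Lambda$ be as in Lemma~\ref{L:tail}, with $\Lambda(x)/|x|^2\to1/\gamma$ as
$|x|\to\infty$. Suppose that the solution with $u_0=\Phi(\Lambda+T)$ is global.
Then $\gamma\le\gamma^*$, and
\[
\limsup_{n\to\infty}\,t_n^{-1}F\bigl(u(\sqrt{t_n}\,y_n,t_n)\bigr)\le V_\gamma(|y|)
\qquad\text{whenever } t_n\to\infty,\ y_n\to y .
\]
\end{Proposition}

\begin{proof}
Let $w=F(u)$ and $0<\eps<1$. Choose $M$ such that $Q\ge q-\eps$ on $[M,\infty)$,
and put
\[
\kappa_\eps(s):=D_\eps+(1+\eps)s+\eps e^{-s},\qquad D_\eps:=4qe^M/\eps .
\]
Writing $\kappa=\kappa_\eps$ and using $\cP[w]=0$, we find
\[
\cP_{q-\eps}[\kappa(w)]=1-\kappa'+|\nabla w|^2
\Bigl[(q-\eps)\frac{(\kappa')^2}{\kappa}-\kappa''-\kappa'\frac{Q(w)}w\Bigr].
\]
Here $1\le\kappa'\le2$. Where $w\ge M$, the bracket is nonpositive because
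$\kappa'/\kappa\le1/w$. Where $w\le M$, it is at most
$4q/D_\eps-\eps e^{-M}=0$. So $\cP_{q-\eps}[\kappa_\eps(w)]\le0$ everywhere.

Let $\eps_n\to0$ so slowly that $D_{\eps_n}/t_n\to0$. By Lemma~\ref{L:tail}(i),
Proposition~\ref{P:prof}(iii) applies to
$w_n(x,t)=t_n^{-1}\kappa_{\eps_n}(w(\sqrt{t_n}\,x,t_nt))$ and gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Part (ii) follows from Lemma~\ref{L:tail}(ii) and Proposition~\ref{P:down}.

For (i), take $\lambda>1$ with $\lambda\gamma<\gamma^*$. Put
$\bar\delta(\tau)=\sup_{\sigma\ge\tau/2}|\delta(\sigma)|$. Choose a positive $C^1$
function $\eps(\tau)$ that tends to zero so slowly that
$|\eps'|+\bar\delta=o(\eps)$. Set
\[
Z=(1-\eps)V_\gamma+\eps\lambda V_{\lambda\gamma},\qquad
z(x,t)=tZ(|x|/\sqrt t,\log t).
\]
By \eqref{eq:asy}, $\lambda V_{\lambda\gamma}-V_\gamma$ and $Z_r^2/Z$ are bounded.
By concavity, $\cE[Z]\ge(\lambda-1)\eps$. Hence \eqref{eq:sim} gives
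\[
\cP[z]\le C|\eps'|-(\lambda-1)\eps+C\bar\delta\le0\qquad\text{for } t\ge t_1,
\]
if $t_1$ is large. For large $T$ we have $z(\cdot,t_1)\le|x|^2/\gamma+T$. So $u$ is
global and
\[
F(u(x,t))\ge z(x,t+t_1)=tV_\gamma(|x|/\sqrt t)+o(t)
\]
uniformly in $x$. Here we used that $\partial_t[tV_\gamma(|x|/\sqrt t)]$ is
bounded. Proposition~\ref{P:down} gives the matching upper bound for
$|x|\le R\sqrt t$, for each $R$. For $|x|\ge R\sqrt t$ and $t\ge1$,
Lemma~\ref{L:tail}(i) and \eqref{eq:asy} give
$F(u)\le(1+CR^{-2})\,tV_\gamma(|x|/\sqrt t)$. This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S4}

Let $q>q_{JL}$, and let $V=V_{\gamma^*}$ and $\phi>0$ be as in
Proposition~\ref{P:JL}. Put
\[
H:=(V')^2/V,\qquad\zeta:=(1+r^2)^{1/2}.
\]
By \eqref{eq:asy}, $H$ is bounded and $V$ is comparable to $\zeta^2$. Let $X$ be
the space of $\psi\in C^2([0,\infty))$ with $\psi'(0)=0$ such that $\psi$ and
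$\psi'$ are bounded. We first show that $V$ is degenerate, as extremal solutions
in bounded domains are \cite{CR}.

\begin{Lemma}\label{L:lin}
We have $\phi\in X$ and $\omega\phi=O(r^{-2})$ as $r\to\infty$. For every bounded
continuous $G$ there is $\psi\in X$ such that
\begin{equation}\label{eq:Fred}
\cL\psi=\langle G\rangle\phi-G,\qquad
\langle G\rangle:=\int_0^\infty G\phi\,\omega\,dr\Big/\int_0^\infty\phi^2\omega\,dr .
\end{equation}
Moreover, there is $C_0>0$ such that
\begin{equation}\label{eq:zeta}
\cL\zeta\le-\zeta/3+C_0\phi .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:asy}, $\omega'/\omega=r/2+(N-1-4q)/r+O(r^{-3})$, and the zeroth order
coefficient of $\cL$ tends to $-1$. Put $\bar\phi=r^{4q-N-1}e^{-r^2/4}$. A
computation shows that $\cL\zeta/\zeta$ and $\cL\bar\phi/\bar\phi$ both tend to
$-1/2$. This gives \eqref{eq:zeta}.

Fix $R$ such that these two quotients and the zeroth order coefficient are at most
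$-1/3$ on $[R,\infty)$. For bounded continuous $G$, the equation $\cL\psi=G$ has a
bounded solution on $[R,\infty)$ with any prescribed value at $R$. Indeed, one
solves it on $[R,n]$, uses the maximum principle, and lets $n\to\infty$. Every
bounded solution satisfies $(\omega\psi')'=O(\omega)$, and hence $\psi'=O(1/r)$.

Suppose that $\phi$ is unbounded. Then $\phi$ and a bounded solution span the
kernel of $\cL$ on $[R,\infty)$. Take a solution of $\cL\psi=1$ that is regular at
$0$. After subtracting a multiple of $\phi$, we have $\psi\in X$. For small
$\eps>0$,
\[
\cE[V+\eps\psi]=\eps-q\eps^2\frac{(\psi'-\psi V'/V)^2}{V+\eps\psi}\ge\frac\eps2 .
\]
Thus $\hat V=(V+\eps\psi)/(1+\eps/2)$ satisfies $\cE[\hat V]\ge0$. Applying
Proposition~\ref{P:prof}(iii) to time shifts of $t\hat V(|x|/\sqrt t)$, we get
$(1+\eps/2)\gamma^*\le\gamma^*$, which is absurd. So $\phi\in X$.

The maximum principle gives $\phi\le C\bar\phi+\eps\zeta$ on $[R,\infty)$ for all
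$\eps>0$. Hence $\phi\le C\bar\phi$ and $\omega\phi=O(r^{-2})$. Since
$(\omega\phi')'=O(\omega\phi)$, the function $\omega\phi'$ has a limit $l$. If
$l\ne0$, then $\omega\phi\sim2|l|/r$, which is impossible. So $\omega\phi'\to0$.

Let $\psi$ solve \eqref{eq:Fred} and be regular at $0$. Its Wronskian with $\phi$
is
\begin{equation}\label{eq:Wr}
\omega(\psi'\phi-\psi\phi')=\int_0^r(\langle G\rangle\phi-G)\phi\,\omega\,ds,
\end{equation}
which tends to zero. So does the Wronskian with $\phi$ of a bounded solution of
the same equation on $[R,\infty)$. The two solutions therefore differ by a multiple
of $\phi$, and $\psi\in X$.
\end{proof}

We now multiply $\phi$ by the positive constant for which
$G_0:=q\phi^2/(2V^2)$ satisfies $\langle G_0\rangle=1$, and adjust $C_0$
accordingly. With this normalization we define
\begin{equation}\label{eq:AB}
A:=\langle H\rangle,\qquad B:=\langle1\rangle .
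\end{equation}
Fix a continuous $G_3\ge0$, supported in $[0,1]$, with $\langle G_3\rangle=1$.
Choose $\psi_0,\dots,\psi_3\in X$ with
\[
\cL\psi_0=\phi-G_0,\qquad\cL\psi_1=A\phi-H,\qquad
\cL\psi_2=B\phi-1,\qquad\cL\psi_3=\phi-G_3 .
\]
For large $r$ we have $G_0<\phi$, so $(\psi_0/\phi)'<0$ by \eqref{eq:Wr}.
Subtracting a multiple of $\phi$, we may assume that $\psi_0\le0$.

Our barriers have the following form. For $\xi=\xi(r,\tau)$ put
$\|\xi\|=\sup_r(|\xi|/\zeta+|\xi_r|)$. Suppose that $\|\xi\|$ is bounded and
$\xi/V\ge\Psi(2)$. With $\chi$ from \eqref{eq:chi}, define
\[
Z:=V\,\Psi^{-1}(\xi/V),\qquad z(x,t):=tZ(|x|/\sqrt t,\log t),\qquad
w_\xi:=\chi(z).
\]
Then $Z$ is comparable to $V$, and
\begin{equation}\label{eq:Z}
V-\xi\le Z\le V+C\max\{-\xi,0\},\qquad Z_r^2/Z=H+O(\|\xi\|).
\end{equation}
We have $\Psi(Z)=\Psi(V)+V^{-q}\xi$ and $Z^{-q}=V^{-q}g(\xi/V)$. Hence
\eqref{eq:sim} and \eqref{eq:v} give the exact identity
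\[
g(\xi/V)\,\cP_q[z]=-\partial_\tau\xi+\cL\xi+\cN(\xi/V),\qquad
\cN(s):=g(s)-1-qs .
\]
The function $\cN$ is nonnegative, increases on $[0,\infty)$, and equals
$qs^2/2+O(s^3)$ near $0$. As $\sigma=\log s\to\infty$,
\[
1/\chi'(s)=1+b\sigma^{-2}+O(\sigma^{-3}),\qquad
s\chi'(s)/\chi(s)=1+O(\sigma^{-3}),\qquad s\chi''(s)=O(\sigma^{-3}).
\]
In particular $\chi$ is Lipschitz and $\Delta\Lambda_b$ is bounded. For large
$\tau$, the quantity $\cR:=g(\xi/V)\cP[w_\xi]/\chi'(z)$ has the sign of
$\cP[w_\xi]$, and
\begin{equation}\label{eq:R}
\cR=-\partial_\tau\xi+\cL\xi+\cN(\xi/V)
+g(\xi/V)\Bigl[\delta(\log w_\xi)\frac{Z_r^2}Z+\frac b{\log^2z}+O(\tau^{-3})\Bigr].
\end{equation}

\begin{Lemma}\label{L:bar}
Let $\iota\in\{1,-1\}$, and let $d\in C^1$ satisfy, for large $\tau$,
\begin{equation}\label{eq:d}
\iota(d-\delta)\ge0,\qquad d=O(\tau^{-2}),\qquad d'=O(\tau^{-5/2}).
\end{equation}
Put $P_d=Ad+Bb\tau^{-2}$. There are $M\ge2$ and $K,\eta_0,\tau_0>0$ with the
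following property. Let $a$ be a $C^1$ function on an interval in
$[\tau_0,\infty)$ such that
\begin{equation}\label{eq:a}
|a|\le\eta_0,\qquad K\rho\le\iota(a'-a^2-P_d)\le2K\rho,
\qquad\text{where }\rho:=|a|^3+\tau^{-5/2}.
\end{equation}
Then the function
\begin{equation}\label{eq:xi}
\xi=a\phi+a^2\psi_0+d\,\psi_1+b\tau^{-2}\psi_2+\iota M\rho\,\zeta
\end{equation}
satisfies $\|\xi-a\phi\|\le C(a^2+\tau^{-2})$ and $\iota\cP[w_\xi]\le0$ on that
interval.
\end{Lemma}

\begin{proof}
Given $M$, put $K=C_0M$ and require $\eta_0\le1/M$ and $\tau_0\ge M^2$. Then
$M\rho\le a^2+\tau^{-2}$, so the constants below are independent of $M$. We have
\[
\|\xi-a\phi\|+|a'|\le C(a^2+\tau^{-2}),\qquad |a|\tau^{-2}\le\rho,\qquad
|aa'|+|d'|+M|\rho'|\le C\rho .
\]
For small $\eta_0$ and large $\tau_0$, the norm $\|\xi\|$ is small, $w_\xi$ is well
defined, and
\[
\partial_\tau\xi=a'\phi+O(\rho\zeta),\qquad\cN(\xi/V)=a^2G_0+O(\rho).
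\]
Both $\log z$ and $\log w_\xi$ lie between $\tau-C$ and $\tau+C\zeta$. So by
\eqref{eq:Z} and \eqref{eq:d}, the last term of \eqref{eq:R}, with $d$ in place of
$\delta$, equals $d(\tau)H+b\tau^{-2}+O(\rho\zeta)$. Replacing $\delta$ by $d$
does not decrease $\iota\cR$. By the choice of the $\psi_j$,
\[
\cL\xi+a^2G_0+dH+b\tau^{-2}=(a^2+P_d)\phi+\iota M\rho\,\cL\zeta .
\]
Using \eqref{eq:zeta} and \eqref{eq:a}, we arrive at
\[
\iota\cR\le-K\rho\phi+M\rho\,\cL\zeta+C\rho\zeta\le(C-M/3)\rho\zeta .
\]
It suffices to take $M\ge\max\{2,3C\}$.
\end{proof}

We also need two facts on ordinary differential equations. The second is a
classical perturbation argument (compare \cite[Chapter XI]{Ha}). We call a
continuous function $p$ nonoscillatory if $y''+py=0$ is nonoscillatory.

\begin{Lemma}\label{L:ode}
{\rm(i)} If $a'\ge a^2/2-C\tau^{-2}$ on a half-line, then $a=O(1/\tau)$.

{\rm(ii)} If $p$ is nonoscillatory, $\tau^2p\to1/4$, and $e$ is continuous with
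$\int^\infty\tau^{5/4}|e|\,d\tau<\infty$, then $p+e$ is nonoscillatory.
\end{Lemma}

\begin{proof}
(i) The function $k=\tau a$ satisfies $\tau k'\ge k^2/2+k-C$. It blows up once it
is large and positive, and it increases while it is large and negative. So it is
bounded.

(ii) The substitution $y=\tau^{1/2}Y(\log\tau)$ turns $y''+py=0$ into
$Y''=o(1)Y$. So every solution is $O(\tau^{5/8})$. Let $y_0>0$ be a solution on
$[\tau_0,\infty)$. Then $y_0\int_{\tau_0}^\tau y_0^{-2}$ is also a solution.
Consequently the kernel of the equation
\[
k(\tau)=1-\int_\tau^\infty e(s)y_0(s)^2\Bigl(\int_\tau^sy_0^{-2}\Bigr)k(s)\,ds
\]
is bounded by $Cs^{5/4}|e(s)|$. By contraction there is a solution $k\to1$ on a
half-line, and $y=y_0k$ solves $y''+(p+e)y=0$.
\end{proof}

\begin{Proposition}\label{P:end}
Let $d$ satisfy \eqref{eq:d} and $\tau^2P_d\to1/4$.
\begin{enumerate}
\item[\rm(i)] If $\iota=1$ and $P_d$ is nonoscillatory, then $\Lambda_b$ is
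admissible.
\item[\rm(ii)] If $\iota=-1$ and $P_d$ is oscillatory, then $\Lambda_b$ is not
admissible.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) By Lemma~\ref{L:ode}, the equation $y''+(P_d+2K\tau^{-5/2})y=0$ has an
eventually positive solution. Then $a=-y'/y$ satisfies
$a'=a^2+P_d+2K\tau^{-5/2}$ and $a=O(1/\tau)$. Hence \eqref{eq:a} holds for large
$\tau$, and $\cP[w_\xi]\le0$ for $t\ge t_1$, say. The function $\xi$ in
\eqref{eq:xi} is bounded below. So $Z\le r^2/\gamma^*+C$ by \eqref{eq:Z}, and
$w_\xi(\cdot,t_1)\le\Lambda_b+T$ for large $T$. Comparison with
$w_\xi(x,t+t_1)$ proves (i).

(ii) Suppose that the solution with $u_0=\Phi(\Lambda_b+T)$ is global, and put
$w=F(u)$. We first fix a small $\eta\le\min\{\eta_0,1/(2K)\}$, and then take
$\tau_1$ large depending on $\eta$. We write $t_j=e^{\tau_j}$.

\emph{Step 1: the amplitude passes from $-\eta$ to $\eta$.} Let
\[
a'=a^2+P_d-K\rho,\qquad a(\tau_1)=-\eta .
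\]
For large $\tau_1$ we have $a'>0$ whenever $a=-\eta$, so $a\ge-\eta$. Suppose that
$a$ never reaches $\eta$. Then $a=O(1/\tau)$ by Lemma~\ref{L:ode}(i), and so
$\rho=O(\tau^{-5/2})$. The function $\exp(-\int a)$ shows that $P_d-K\rho$ is
nonoscillatory. By Lemma~\ref{L:ode}(ii) so is $P_d$, a contradiction. Thus there
is a first $\tau_2>\tau_1$ with $a(\tau_2)=\eta$. With $\xi$ as in \eqref{eq:xi},
we have $\cP[w_\xi]\ge0$ for $t_1\le t\le t_2$.

\emph{Step 2: comparison with the solution.} Since $\psi_0\le0$ and $M\ge2$, we
have $\xi(\cdot,\tau_1)\le-\eta^3\zeta$ for large $\tau_1$. By \eqref{eq:Z},
\[
w_\xi(x,t_1)\ge\chi(t_1V(r))+\tfrac12\eta^3t_1\zeta(r),\qquad r=|x|/\sqrt{t_1}.
\]
Lemma~\ref{L:tail}(i) and \eqref{eq:asy} give
$w(x,t_1)\le\chi(t_1V(r))+Ct_1$. So $w(x,t_1)\le w_\xi(x,t_1)$ for
$r\ge2C\eta^{-3}$. For $r\le2C\eta^{-3}$ and large $\tau_1$, the same inequality
follows from Proposition~\ref{P:down} and $\chi(s)/s\to1$. By comparison and
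Lemma~\ref{L:bar},
\begin{equation}\label{eq:t2}
w(\cdot,t_2)\le w_\xi(\cdot,t_2),\qquad
\xi(\cdot,\tau_2)\ge\eta\phi-C_1\eta^2\zeta ,
\end{equation}
where $C_1>0$ is independent of $\eta$.

\emph{Step 3: blow-up.} For $s=\tau-\tau_2\ge0$ put
\[
\tilde\xi=\alpha\phi+\eta^3\psi_3-\beta\zeta,\qquad
\beta(s)=2C_1\eta^2e^{-s/6},\qquad
\alpha(s)=\eta+\eta^3s-C_0\int_0^s\beta .
\]
If $\eta$ is small enough, then $\alpha\ge\eta/2+\eta^3s$ and
$\tilde\xi/V\ge\Psi(2)$, and $\tilde\xi\le\xi$ at $s=0$ by \eqref{eq:t2}.
Moreover $\tilde\xi\ge c\eta$ for $r\le1$, so that
$\cN(\tilde\xi/V)\ge c'\eta^2$ there. Hence $\cN(\tilde\xi/V)\ge\eta^3G_3$
everywhere, again for small $\eta$. By \eqref{eq:zeta},
\[
-\partial_\tau\tilde\xi+\cL\tilde\xi+\cN(\tilde\xi/V)
\ge\frac{\beta\zeta}6-\eta^3G_3+\cN(\tilde\xi/V)\ge\frac\beta6 .
\]
Since $\alpha\to\infty$, there is $L>1$, independent of $\tau_1$, such that
\[
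\tilde Z:=V\Psi^{-1}(\tilde\xi/V)\le\frac1{8N+4}
\qquad\text{for } r\le1,\ s\ge L-1 .
\]
For $0\le s\le L$ the norm $\|\tilde\xi\|$ is bounded. So the last term of
\eqref{eq:R} tends to zero uniformly as $\tau_1\to\infty$. For large $\tau_1$ we
thus have $\cP[w_{\tilde\xi}]\ge0$, and therefore
$w\le w_{\tilde\xi}\le2t\tilde Z$, for $0\le s\le L$. With $t_3=t_2e^{L-1}$ this
gives
\[
w\le\frac{t_3}{2N+1}\qquad\text{for } |x|^2\le t_3\le t\le2t_3 ,
\]
which contradicts Lemma~\ref{L:cyl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Apply Proposition~\ref{P:end}, with $d$ defined by $P_d=1/(4\tau^2)$ in the
first case and by $P_d=1/(4\tau^2)+1/(\tau\log\tau)^2$ in the second. The
substitution $y=\tau^{1/2}Y(\sigma)$, $\sigma=\log\tau$, gives $Y''=0$ and
$Y''+\sigma^{-2}Y=0$ respectively. So the first function is nonoscillatory and the
second is oscillatory.

(ii) The function $\tau^2P$ has a limit in $[-\infty,\infty]$. If the limit is not
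$1/4$, the claim follows from (i) and Sturm's comparison theorem. Suppose that it
is $1/4$. Then $m(\tau)=\tau^2\delta(\tau)$ is continuous, and it is monotone and
bounded for large $\tau$. Put
\[
m_\pm(\tau):=\pm\frac1{\sqrt\tau}\int_\tau^{\tau\pm\sqrt\tau}m(s)\,ds,\qquad
d_\pm:=\tau^{-2}m_\pm .
\]
Then $m_\pm'=O(\tau^{-1/2})$, and $m$ lies between $m_-$ and $m_+$. So one of
$d_\pm$ satisfies \eqref{eq:d} with $\iota=1$, and the other with $\iota=-1$. Also
$\tau^2P_{d_\pm}\to1/4$. By monotonicity,
\[
\int_S^{2S}|m_\pm-m|\,d\tau\le\int_S^{2S}|m(\tau\pm\sqrt{2S})-m(\tau)|\,d\tau
\le C\sqrt S .
\]
Summing over dyadic $S$, we get $\int^\infty\tau^{5/4}|P_{d_\pm}-P|\,d\tau<\infty$.
By Lemma~\ref{L:ode}(ii), the functions $P$, $P_{d_+}$ and $P_{d_-}$ are all
oscillatory or all nonoscillatory. Proposition~\ref{P:end} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{S5}

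Here $\gamma^*=2N-4q$, and we write $r=|x|$. For $w=r^2/\gamma^*+T$ we compute
\[
\cP[w]=\frac4{\gamma^*w}\bigl[(Q(w)-q)w-Q(w)T\bigr].
\]
If $s(Q(s)-q)$ is bounded above as $s\to\infty$, this is nonpositive for large
$T$. So $|x|^2/\gamma^*$ is admissible.

Now let $s(Q(s)-q)\to\infty$, and suppose that the solution with
$u_0=\Phi(r^2/\gamma^*+T)$ is global. It is radially nonincreasing. Put $w=F(u)$.
Choose $M>T+2$ such that
\begin{equation}\label{eq:M}
\frac{Q(s)}s\ge\frac q{s-T-1}\qquad\text{for } s\ge M .
\end{equation}
Suppose that $w(x_0,t_0)\le M$. Then $u(x,t_0)\ge\Phi(M)$ for $|x|\le|x_0|$.
Comparison with the heat equation gives $u\ge c_N\Phi(M)$ for $|x|\le|x_0|$ and
$t_0\le t\le t_0+|x_0|^2$. By Lemma~\ref{L:cyl},
$|x_0|^2<(2N+1)F(c_N\Phi(M))$. Hence there is $R\ge1$ such that $w>M$ for all
$r\ge R$ and $t\ge0$. By \eqref{eq:M}, $\cP_q[w-T-1]\le0$ in this region.

We linearize at the singular steady state, as is customary for $p\ge p_{JL}$ (see
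\cite{PY}). With $\mu$ from \eqref{eq:mu}, put $n=N-2\mu\ge2$ and
\[
y:=r^\mu\bigl[\Psi(w-T-1)-\Psi(r^2/\gamma^*)\bigr],\qquad
D:=\partial_r^2+\frac{n-1}r\partial_r .
\]
By \eqref{eq:v} and the convexity of $g$, we have $\partial_ty\ge Dy$ for $r>R$.
Also $y(r,0)\ge cr^{\mu-2q}$ for some $c>0$. Since $\Psi(s)\ge-\log s$ for
$s\ge1$, Lemma~\ref{L:tail}(i) gives $y\ge-Cr^\mu\log(2+r+t)$.

Let $\beta=\min\{1,(\mu-2q)/4\}>0$ and
\[
\underline y:=c\,(r^{2\beta}-R^{2\beta})(r^2+4\beta t)^\beta-C'(r^2+2nt)^{\beta/2}.
\]
For $E=r^2+4\beta t$ we have
\[
DE^\beta\ge\beta(2n-4+4\beta)E^{\beta-1}\ge\partial_tE^\beta .
\]
The factor $r^{2\beta}-R^{2\beta}$ is nonnegative and increasing, and
$Dr^{2\beta}\ge0$. So the first term of $\underline y$ is a subsolution of
$\partial_ty=Dy$. The function $(r^2+2nt)^{\beta/2}$ is a concave function of a
solution, and hence a supersolution. Thus
$\partial_t\underline y\le D\underline y$.

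For large $C'$ we have $\underline y\le y$ at $t=0$ and at $r=R$. The maximum
principle for functions of polynomial growth gives $\underline y\le y$. So
$y(2R,t)\to\infty$ as $t\to\infty$. But $y(2R,t)$ is bounded above, since
$w-T-1>1$. This contradiction proves Theorem~\ref{T4}.\qed

\section{Applications}\label{S6}

In this section $f$ satisfies \eqref{eq:f} and is prescribed only near $0$. We
say that $c^*$ is the \emph{threshold} of a family of functions $U_c$ if the
following holds. For $0<c<c^*$, some $u_0$ that equals $U_c$ for large $|x|$
gives a global solution. For $c>c^*$, no such $u_0$ does. The first two parts of
the next theorem supply the exact constants for the decay rates in
\cite[Theorems 5.1 and 5.2]{FI}.

\begin{Theorem}
Let $p>1+2/N$.
\begin{enumerate}
\item[\rm(i)] Let $f(u)=e^{-1/u}$ near $0$. The threshold of
$U_c=1/\log[c^{-1}|x|^2(\log|x|)^2]$ is $\gamma^*(N,1)/4$, which equals $(N-2)/2$
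for $N\ge10$. The endpoint $|x|^2/\gamma^*$ is not admissible.
\item[\rm(ii)] Let $f(u)=u^p[\log(e+1/u)]^{-\nu}$ near $0$, with $\nu\in\R$. The
threshold of $U_c=c|x|^{-2/(p-1)}(\log|x|)^{\nu/(p-1)}$ is
\[
c^*=\Bigl(\frac{2^\nu\,\gamma^*(N,\frac p{p-1})}{(p-1)^{\nu+1}}\Bigr)^{1/(p-1)} .
\]
The endpoint $|x|^2/\gamma^*$ is admissible if and only if $\nu\ge0$.
\item[\rm(iii)] Let $f(u)=u^p\bigl(1-m/\log(1/u)\bigr)$ near $0$, with $m\in\R$.
If $p<p_{JL}$, the endpoint is admissible if and only if $m\le1/(4A)$. If
$p\ge p_{JL}$, it is admissible if and only if $m\le0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We expand $F$ by integration by parts. In case (i),
$F(u)=e^{1/u}(u^2+2u^3+O(u^4))$. Hence $q=1$, $\delta(\tau)\sim2/\tau$ and
$|x|^2/F(U_c)\to4c$.

In case (ii), $q=p/(p-1)$. With $\ell=\log(1/u)$,
\[
F(u)=\frac{u^{1-p}\ell^\nu}{p-1}\Bigl(1-\frac\nu{(p-1)\ell}+O(\ell^{-2})\Bigr).
\]
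Hence $\tau\delta(\tau)\to-\nu/(p-1)$ and
$|x|^2/F(U_c)\to2^{-\nu}(p-1)^{\nu+1}c^{p-1}$.

In case (iii), the same computation gives
$\delta(\tau)=m\tau^{-2}+O(\tau^{-3})$. If $\nu=0$ or $m=0$, then
$\delta(\tau)=O(e^{-\tau})$.

The thresholds follow from Theorem~\ref{T2}, where for $c<c^*$ we take $u_0=0$ in
a large ball. The statements on the endpoint follow from Theorems~\ref{T3} and
\ref{T4} with $b=0$. In the borderline case $m=1/(4A)$, the function
$\tau^2\delta$ is eventually monotone by Remark~\ref{R1}(i), and
$P=1/(4\tau^2)+O(\tau^{-3})$ is nonoscillatory by Lemma~\ref{L:ode}(ii).
\end{proof}

\end{document}
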